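\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\shEnd}{\underline{End}}

\begin{document}

\title{On subprincipal symbols and quasi-classical limits of DQ-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bressler, Gorokhovsky, Nest and Tsygan
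that the classical limit of a DQ-algebroid has a canonical Poisson connective
structure with flat curving.
\end{abstract}

\maketitle

\section{Introduction}

The commutator in a formal deformation of a sheaf of functions $\cO$ leaves
behind a Poisson bracket. A DQ-algebroid, the stack version of such a
deformation (\cite{Kas96}, \cite{Kon01}, \cite{KS12}), leaves behind more. Its
classical limit is an $\cO^\times$-gerbe, and its Poisson bracket makes the
cotangent sheaf into a Lie algebroid $\Pi$. P.~Bressler, A.~Gorokhovsky, R.~Nest
and B.~Tsygan proved that this gerbe has a canonical $\Pi$-connective structure
with flat curving, and deduced that its class lifts to
$H^2(X;\cO^\times\to\Omega^1_\Pi\to\Omega^{2,cl}_\Pi)$
(\cite{BGNT17}, Section 7.3 and Theorem 7.5). This note contains a short proof of
both statements, functoriality included (Theorems \ref{thm:main} and
\ref{thm:obstruction}).

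Let $\bA$ be a DQ-algebra with parameter $t$ and principal symbol
$a\mapsto\bar a$. The connective structure is the sheaf of $\CC$-linear maps
$\delta\colon\bA\to\cO$ such that
\[
\delta(a^2)=2\bar a\,\delta(a),\qquad \delta(t)=1 .
\]
Such a map is a $1$-cochain of the Lie algebra $(\bA,t^{-1}[\ ,\ ])$ with values
in $\cO$, and \emph{the curving is its Chevalley--Eilenberg differential}
$\dd\delta$. The transformation law of the curving is then the linearity of
$\dd$, its invariance under isomorphisms is the naturality of $\dd$, and its
flatness is $\dd^2=0$.

The construction in \cite{BGNT17} uses normalized sections $\cO\to\bA$ instead.
It compares them by means of the theorem that morphisms of star-products are
differential to all orders, obtains the properties of the curving from expansions
up to order $t^3$, and passes to algebroids through bi-invertible bi-modules.
None of these steps is needed here. We use two classical local facts which also
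underlie that construction: derivations are vector fields, and symmetric
Hochschild $2$-cocycles are coboundaries. Proofs of both are included.

The maps $\delta$ are not new. Apart from a reality condition, the equations
above are equivalent to the scalar case of L.~Charles's axioms for a subprincipal
symbol of Toeplitz operators. He showed that on a compact symplectic manifold
such symbols form an affine space over the vector fields and determine closed
$2$-forms (\cite{Cha14}, Section 3). Up to sign, $\dd\delta$ is the subprincipal
curvature of \cite{BGNT17}, which has antecedents in \cite{Vey75}, \cite{BCG97}
and \cite{Bur02}. One may think of $\delta$ as differentiation in $t$ at $t=0$;
derivations extending $t\partial_t$ are used for symplectic algebras and
algebroids in \cite{Del95} and \cite{BR23}. What we add is the observation that
the theorem of \cite{BGNT17} becomes almost formal once subprincipal symbols and
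the Poisson complex are placed in one Chevalley--Eilenberg complex.

As in \cite{BGNT17}, the underlying space is a $C^\infty$ manifold with an
integrable complex distribution, so that smooth and complex manifolds are treated
together. We do not need the vanishing of higher $\overline\partial$-cohomology
assumed there. The conjecture on formality at the end of that paper is not
addressed.

Section \ref{sec:calculus} proves the local facts, and Section \ref{sec:conn}
fixes the definitions. The main argument occupies Section \ref{sec:algebras}, and
the theorems are deduced in Section \ref{sec:algebroids}. Section
\ref{sec:comparison}, on which the proofs do not depend, identifies the resulting
structure with the original one.

\section{Calculus of invariant functions}\label{sec:calculus}

From now on $X$ is a $C^\infty$ manifold and $\cP$ is an integrable complex
distribution on $X$. That is, $\cP$ is a sub-bundle of the complexified tangent
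bundle whose annihilator has local frames of the form $dz_1,\dots,dz_n$. Let
$\cO=\cO_{X/\cP}$ be the sheaf of complex valued $C^\infty$ functions killed by
$\cP$. Elements of sheaves are understood to be local sections, and morphisms of
algebras are unital.

For $f\in\cO$ write $df=\sum_i\partial_if\,dz_i$. Since $d^2f=0$, the
$\partial_i$ are commuting derivations of $\cO$. The $dz_i$ and the $\partial_i$
are dual local frames of the $\cO$-modules $\Omega^1=\Omega^1_{X/\cP}$ and
$\cT=\cT_{X/\cP}$. Differential and bi-differential operators are locally finite
sums $\sum q_\alpha\partial^\alpha$ and
$\sum s_{\alpha\beta}\,\partial^\alpha\otimes\partial^\beta$ with coefficients in
$\cO$.

\subsection{Endomorphisms and derivations}

\begin{lemma}\label{lemma:der}
\leavevmode
\begin{enumerate}
\item The only endomorphism of the sheaf of $\CC$-algebras $\cO$ is the identity.
\item Every $\CC$-linear derivation of the sheaf $\cO$ is a section of $\cT$.
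\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi$ be an endomorphism. For any constant $\lambda\ne f(x)$ the
function $f-\lambda$ is invertible near $x$, hence so is $\varphi(f)-\lambda$.
Therefore $\varphi(f)(x)=f(x)$.

(2) Let $D$ be a derivation. After subtracting $\sum_iD(z_i)\partial_i$ we may
assume that $D(z_i)=0$, and we must show that $D=0$. If $\cP$ is zero or a
complex structure, take the $z_i$ to be real or holomorphic coordinates. Near any
point $x$ we have $f=f(x)+\sum_i(z_i-z_i(x))f_i$ with $f_i\in\cO$, so
$D(f)(x)=0$.

For general $\cP$ we replace this formula by two classical theorems.
\begin{itemize}
\item Every $f\in\cO$ is, on some neighborhood $V$ of any given point of its
domain, a limit in $C^\infty(V)$ of polynomials in $z_1,\dots,z_n$
(Baouendi--Treves; \cite{BCH08}, Theorem II.1.1).
\item Every derivation of a commutative semisimple unital Fr\'echet algebra is
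continuous (\cite{Car71}).
\end{itemize}
The algebra $\cO(V)$ is closed in $C^\infty(V)$, hence Fr\'echet, and it is
semisimple because it consists of functions. So $D$ is continuous on $\cO(V)$.
As it kills the polynomials, it kills $f$.
\end{proof}

\subsection{Symmetric cocycles}
The next lemma is a well-known special case of the
Hochschild--Kostant--Rosenberg theorem.

\begin{lemma}\label{lemma:sym}
Let $S$ be a symmetric bi-differential operator such that
\begin{equation}\label{eq:cocycle}
S(f,g)h+S(fg,h)=fS(g,h)+S(f,gh).
\end{equation}
Then locally $S(f,g)=Q(fg)-fQ(g)-gQ(f)$ for a differential operator $Q$.
\end{lemma}

\begin{proof}
Let $s(p,q)=\sum s_{\alpha\beta}p^\alpha q^\beta$, where $p,q\in\CC^n$, be the
full symbol of $S$. Evaluation on the functions $e^{p\cdot z}$ shows that $s$ is
symmetric and that
\[
s(p,q)+s(p+q,r)=s(q,r)+s(p,q+r).
\]
Both properties pass to homogeneous components, so we may assume that $s$ is
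homogeneous of degree $k$. If $k=0$, take $Q=-s$. Otherwise put
$\theta(p)=\partial_rs(p,r)|_{r=0}$. Differentiating in $r$ at $0$ gives
$\partial_qs(p,q)=\theta(p+q)-\theta(q)$, and by symmetry
$\partial_ps(p,q)=\theta(p+q)-\theta(p)$. With $\rho(p)=p\cdot\theta(p)/k$,
Euler's identity reads
\[
s(p,q)=\rho(p+q)-\rho(p)-\rho(q).
\]
By the Leibniz rule, the operator $Q$ with full symbol $\rho$ is as required.
\end{proof}

\section{Connective structures}\label{sec:conn}

\subsection{The Poisson complex}
Let $\mathfrak g$ be a sheaf of complex Lie algebras acting on $\cO$. We write
$(C^\bullet(\mathfrak g),\dd)$ for the Chevalley--Eilenberg complex of sheaves of
alternating $\CC$-multilinear maps from $\mathfrak g$ to $\cO$. In degrees $0$
and $1$,
\[
(\dd f)(a)=a\cdot f,\qquad
(\dd\xi)(a,b)=a\cdot\xi(b)-b\cdot\xi(a)-\xi([a,b]).
\]

Let $\pi\in\Gamma(X;\bigwedge^2\cT)$ be a Poisson bi-vector, with bracket
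$\{f,g\}=\pi(df,dg)$. Its Lie algebroid $\Pi$ is the sheaf $\Omega^1$ with anchor
$df\mapsto\{f,\cdot\}$ and bracket $[df,dg]=d\{f,g\}$. The de Rham complex
$(\Omega^\bullet_\Pi,d_\Pi)$ has $\Omega^k_\Pi=\bigwedge^k\cT$. Evaluation on
exact forms makes it a subcomplex of $C^\bullet(\cO)$, where $\cO$ acts on itself
by the Poisson bracket. By Lemma \ref{lemma:der}, this subcomplex consists of the
cochains which are derivations in each argument. We write $\Omega^{2,cl}_\Pi$ for
the sheaf of its $2$-cocycles. For $g\in\cO^\times$ we put
$d_\Pi\log g=g^{-1}d_\Pi g$, so that
\[
(d_\Pi\log g)(f)=g^{-1}\{f,g\}.
\]

\subsection{Connective structures with flat curving}
Let $\Tors_\Pi$ be the stack of pairs $(T,c)$, where $T$ is an
$\Omega^1_\Pi$-torsor and $c\colon T\to\Omega^{2,cl}_\Pi$ satisfies
$c(\tau+\xi)=c(\tau)+d_\Pi\xi$. Its morphisms are the maps of torsors which
preserve $c$. All of them are invertible.

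\begin{definition}[\cite{BGNT17}, Section 5; cf.\ \cite{Bry93}, Chapter V]
A \emph{$\Pi$-connective structure with flat curving} on an $\cO^\times$-gerbe
$\cS$ is a morphism of stacks $\nabla\colon\cS\to\Tors_\Pi$ which takes the
automorphism $g\in\cO^\times$ of any object to translation by $d_\Pi\log g$.
\end{definition}

The pairs $(\cS,\nabla)$ form the $2$-stack
$(\cO^\times\to\Omega^1_\Pi\to\Omega^{2,cl}_\Pi)[2]$. A $1$-morphism
$(\cS,\nabla)\to(\cS',\nabla')$ is a morphism of $\cO^\times$-gerbes $G$ together
with an isomorphism $\vartheta\colon\nabla\to\nabla'\circ G$. A $2$-morphism
$(G_1,\vartheta_1)\to(G_2,\vartheta_2)$ is an isomorphism $\eta\colon G_1\to G_2$
with $\nabla'(\eta)\circ\vartheta_1=\vartheta_2$.

\section{DQ-algebras}\label{sec:algebras}

\subsection{The associated Poisson structure}
A \emph{star-product} is a structure of an associative unital $\CC[[t]]$-algebra
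on $\cO[[t]]$ of the form $f\star g=fg+\sum_{i\geq1}P_i(f,g)t^i$, with the $P_i$
bi-differential. A sheaf of $\CC[[t]]$-algebras $\bA$ which is locally of this
form, up to isomorphism, is called a \emph{DQ-algebra}.

By Lemma \ref{lemma:der}(1), the local identifications $\bA/t\bA\cong\cO$ agree,
and the resulting map $\bA\to\cO$, $a\mapsto\bar a$, commutes with all morphisms
of DQ-algebras. Summing a geometric series shows that $a$ is invertible whenever
$\bar a$ is.

The formula $\{a,b\}=t^{-1}(ab-ba)$ defines a $\CC[[t]]$-bilinear Lie bracket on
$\bA$ which is a derivation in each argument. Modulo $t$ it gives the
\emph{associated Poisson bracket} on $\cO$, whose Lie algebroid we denote by
$\Pi$. Morphisms of DQ-algebras preserve both brackets.

Let $(\bA,\{\ ,\ \})$ act on $\cO$ by $a\cdot f=\{\bar a,f\}$. Since $\bA\to\cO$
is an epimorphism of sheaves of Lie algebras, pull-back gives inclusions of
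complexes
\begin{equation}\label{eq:inclusion}
\Omega^\bullet_\Pi\subset C^\bullet(\cO)\subset C^\bullet(\bA).
\end{equation}

\subsection{Subprincipal symbols}
Call $\delta\in C^1(\bA)$ a \emph{Jordan derivation} if
$\delta(a^2)=2\bar a\,\delta(a)$ for all $a\in\bA$. Polarizing, and then taking
$b$ to be the element $t=t\cdot1$ of $\bA$, we get
\begin{equation}\label{eq:jordan}
\delta(ab+ba)=2\bar a\,\delta(b)+2\bar b\,\delta(a),\qquad
\delta(ta)=\bar a\,\delta(t).
\end{equation}
If $\delta(t)=0$, then $\delta$ factors through a derivation of $\bA/t\bA=\cO$.
Hence, by Lemma \ref{lemma:der}(2),
\begin{equation}\label{eq:vector}
\Omega^1_\Pi=\{\text{Jordan derivations $\delta$ with $\delta(t)=0$}\}.
\end{equation}

\begin{definition}
A \emph{subprincipal symbol} is a Jordan derivation $\delta$ with $\delta(t)=1$.
We denote the sheaf of subprincipal symbols by $\Sub(\bA)\subset C^1(\bA)$.
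\end{definition}

\begin{prop}\label{prop:key}
Let $\bA$ be a DQ-algebra.
\begin{enumerate}
\item Addition of cochains makes $\Sub(\bA)$ an $\Omega^1_\Pi$-torsor.
\item If $\delta\in\Sub(\bA)$, then $\dd\delta\in\Omega^{2,cl}_\Pi$.
\item If $\delta\in\Sub(\bA)$ and $u\in\bA^\times$, then
$\delta(u^{-1}au)=\delta(a)+(d_\Pi\log\bar u)(\bar a)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:vector} it suffices to find one subprincipal symbol locally, so
let $\bA$ be a star-product. Associativity of $\bA$ and of its opposite shows that
$P_1$ and its transpose satisfy \eqref{eq:cocycle}. Lemma \ref{lemma:sym}, applied
to their average, gives an operator $Q$ with $P_1(f,f)=Q(f^2)-2fQ(f)$. For
$a=\sum a_it^i$ put $\delta(a)=a_1-Q(a_0)$. Then $\delta(t)=1$ and
\[
\delta(a\star a)=2a_0a_1+P_1(a_0,a_0)-Q(a_0^2)=2a_0\,\delta(a).
\]

(2) Fix $a\in\bA$ and consider the $1$-cochain
\[
\xi(b)=(\dd\delta)(a,b)
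=\{\bar a,\delta(b)\}-\delta(\{a,b\})-\{\bar b,\delta(a)\}.
\]
All three terms vanish at $b=t$. Since $\{a,b^2\}=\{a,b\}b+b\{a,b\}$, formula
\eqref{eq:jordan} gives
\begin{align*}
\{\bar a,\delta(b^2)\}&=2\bar b\,\{\bar a,\delta(b)\}+2\{\bar a,\bar b\}\,\delta(b),\\
\delta(\{a,b^2\})&=2\bar b\,\delta(\{a,b\})+2\{\bar a,\bar b\}\,\delta(b),\\
\{\bar b^2,\delta(a)\}&=2\bar b\,\{\bar b,\delta(a)\}.
\end{align*}
Hence $\xi(b^2)=2\bar b\,\xi(b)$, and $\xi\in\Omega^1_\Pi$ by \eqref{eq:vector}.
By skew-symmetry, $\dd\delta$ factors through a derivation of $\cO$ in each
argument. Thus $\dd\delta\in\Omega^2_\Pi$, and $d_\Pi(\dd\delta)=\dd^2\delta=0$
by \eqref{eq:inclusion}.

(3) We have $u^{-1}au=a+tu^{-1}\{a,u\}$. By \eqref{eq:jordan}, $\delta$ takes the
last term to $\bar u^{-1}\{\bar a,\bar u\}$.
\end{proof}

\subsection{The functor $\Sub$}\label{subsec:functor}
For $\xi\in\Omega^1_\Pi$ we have $\dd(\delta+\xi)=\dd\delta+d_\Pi\xi$. So
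$(\Sub(\bA),\dd)$ is an object of $\Tors_\Pi$, by parts (1) and (2) of the
proposition.

Pull-back along a morphism of DQ-algebras $\Phi\colon\bA\to\bA'$ commutes with
$\dd$, is the identity on $\Omega^\bullet_\Pi$, and preserves the equations
defining subprincipal symbols. It is therefore a morphism
$(\Sub(\bA'),\dd)\to(\Sub(\bA),\dd)$ in $\Tors_\Pi$. Let $\Phi_*$ be its inverse,
so that $(\Psi\Phi)_*=\Psi_*\Phi_*$. For the inner automorphism
$\Ad u\colon a\mapsto uau^{-1}$, part (3) says that
\begin{equation}\label{eq:inner}
(\Ad u)_*\delta=\delta+d_\Pi\log\bar u .
\end{equation}

\section{DQ-algebroids}\label{sec:algebroids}

\subsection{The classical limit}
A \emph{DQ-algebroid} (\cite{KS12}, Definition 2.3.1) is a locally non-empty
stack $\cC$ of $\CC[[t]]$-linear categories in which any two objects are locally
isomorphic and each $\bA_L=\shEnd_\cC(L)$ is a DQ-algebra. An isomorphism
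$u\colon L\to L'$ induces an isomorphism $\Ad u\colon\bA_L\to\bA_{L'}$. Hence the
Poisson bi-vectors of the $\bA_L$ glue to a bi-vector $\pi^\cC$ on $X$.

Let $\cC/t$ be the prestack obtained by reducing the sheaves of morphisms modulo
$t$. The \emph{classical limit} $\gr\cC$ is the associated stack. Its
isomorphisms form an $\cO^\times$-gerbe $\gr^\times\cC$, which is the stack
associated with the prestack of isomorphisms of $\cC/t$.

Fix a Poisson bi-vector $\pi$ with Lie algebroid $\Pi$. Let $\mathfrak{DQ}^\pi$
be the $2$-stack of DQ-algebroids with $\pi^\cC=\pi$, $\CC[[t]]$-linear functors,
and isomorphisms of functors.

\subsection{The associated connective structure}

\begin{thm}\label{thm:main}
For $\cC\in\mathfrak{DQ}^\pi$, the assignment $L\mapsto(\Sub(\bA_L),\dd)$ defines
a $\Pi$-connective structure with flat curving $\nabla^\cC$ on $\gr^\times\cC$.
Moreover, $\cC\mapsto(\gr^\times\cC,\nabla^\cC)$ is a morphism of $2$-stacks
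\[
\mathfrak{DQ}^\pi\longrightarrow
(\cO^\times\to\Omega^1_\Pi\to\Omega^{2,cl}_\Pi)[2]
\]
which lifts $\gr^\times$.
\end{thm}

\begin{proof}
An isomorphism $\bar u\colon L\to L'$ in $\cC/t$ lifts locally to a morphism $u$
in $\cC$. The lift is invertible, because locally $L\cong L'$ and invertibility
in $\bA_L$ is detected modulo $t$. Put $\nabla^\cC(\bar u)=(\Ad u)_*$. Any other
lift is $uw$ with $\bar w=1$, and $(\Ad w)_*$ is the identity by
\eqref{eq:inner}. So the local definitions agree and glue. They respect
composition, and by \eqref{eq:inner} the automorphism $g\in\cO^\times$ acts as
translation by $d_\Pi\log g$. Since $\Tors_\Pi$ is a stack, $\nabla^\cC$ extends
to $\gr^\times\cC$. This proves the first assertion.

A functor $F\colon\cC\to\cC'$ gives morphisms $F_L\colon\bA_L\to\bA_{FL}$. Put
$\vartheta_L=(F_L)_*$. For an isomorphism $u\colon L\to L'$, a functor
$G\colon\cC'\to\cC''$ and an isomorphism $\eta\colon F\to F'$ we have
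\[
F_{L'}\circ\Ad u=\Ad(Fu)\circ F_L,\qquad
(GF)_L=G_{FL}\circ F_L,\qquad
F'_L=\Ad(\eta_L)\circ F_L .
\]
Apply $\Phi\mapsto\Phi_*$ to these identities. The first shows that $\vartheta$
is an isomorphism $\nabla^\cC\to\nabla^{\cC'}\circ\gr^\times F$, the second that
it is compatible with composition, and the third that $\eta$ induces a
$2$-morphism. All the constructions commute with restriction to open subsets.
\end{proof}

\subsection{Obstruction to quantization}
A \emph{twisted form} of $\cO$ is a $\CC$-linear stack $\cS$ locally equivalent
to the stack of invertible $\cO$-modules. Its class $[\cS]\in H^2(X;\cO^\times)$
is that of its gerbe of isomorphisms.

\begin{thm}\label{thm:obstruction}
Let $\cS$ be a twisted form of $\cO$ equivalent to $\gr\cC$ for a DQ-algebroid
$\cC$ with $\pi^\cC=\pi$. Then $[\cS]$ lies in the image of
\[
H^2(X;\cO^\times\xrightarrow{d_\Pi\log}\Omega^1_\Pi
\xrightarrow{d_\Pi}\Omega^{2,cl}_\Pi)\longrightarrow H^2(X;\cO^\times).
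\]
\end{thm}

\begin{proof}
We write down a cocycle for $(\gr^\times\cC,\nabla^\cC)$. As $X$ is paracompact,
on a sufficiently fine open cover $\{U_i\}$ we can choose objects
$L_i\in\cC(U_i)$, isomorphisms $u_{ij}\colon L_j\to L_i$ on the double
intersections, and subprincipal symbols $\delta_i$ of $\bA_{L_i}$. Write
$u_{ij}u_{jk}=w_{ijk}u_{ik}$. The cocycle $g_{ijk}=\bar w_{ijk}$ represents
$[\cS]$. Put
\[
\xi_{ij}=(\Ad u_{ij})_*\delta_j-\delta_i\in\Omega^1_\Pi,\qquad
c_i=\dd\delta_i\in\Omega^{2,cl}_\Pi .
\]
By \ref{subsec:functor},
\[
\xi_{ij}+\xi_{jk}-\xi_{ik}=d_\Pi\log g_{ijk},\qquad c_j-c_i=d_\Pi\xi_{ij}.
\]
So $(g,\xi,-c)$ is a $2$-cocycle of the total \v Cech complex, in which the
\v Cech differential has sign $(-1)^q$ on the sheaf of degree $q$. Its class maps
to $[\cS]$.
\end{proof}

\section{Subprincipal symbols and standard sections}\label{sec:comparison}

We finish by checking that $\nabla^\cC$ is the structure found in \cite{BGNT17}.
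The torsor $\Sigma_1(\bA)$ used there consists locally of the classes modulo
$t^2$ of \emph{special standard sections}. These are the restrictions
$\phi\colon\cO\to\bA$ of isomorphisms $(\cO[[t]],\star)\to\bA$ with $P_1$
skew-symmetric. The action of $\xi\in\Omega^1_\Pi$ and the curvature $c(\phi)$
are defined by the congruences modulo $t^2$
\[
(\phi+\xi)(f)\equiv\phi(f)+t\phi(\xi(f)),\qquad
\{\phi(f),\phi(g)\}\equiv\phi(\{f,g\})+t\phi\bigl(c(\phi)(f,g)\bigr).
\]

\begin{prop}
There is an isomorphism of sheaves $\Sigma_1(\bA)\to\Sub(\bA)$,
$\phi\mapsto\delta_\phi$, natural in $\bA$, such that
$\delta_{\phi+\xi}=\delta_\phi-\xi$ and $\dd\delta_\phi=-c(\phi)$.
\end{prop}

\begin{proof}
Put $\delta_\phi(\phi(f)+ta)=\bar a$. Since $\phi(f)^2\equiv\phi(f^2)$ modulo
$t^2$, this is a subprincipal symbol. By \eqref{eq:jordan} it is the only one
which kills the image of $\phi$. This characterization gives naturality and the
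first formula. Evaluating $\dd\delta_\phi$ on $(\phi(f),\phi(g))$ gives the
second. A map of torsors which satisfies the first formula is an isomorphism.
\end{proof}

The signs come from a difference of conventions. The computations in Section 6 of
\cite{BGNT17} take $d_\Pi g=\{g,\cdot\}$ for a function $g$, which is the negative
of our choice, and agree with ours on vector fields. Multiplication by $-1$ in
positive degrees identifies the two versions of the complex
$\cO^\times\to\Omega^1_\Pi\to\Omega^{2,cl}_\Pi$. Under this identification,
$\phi\mapsto\delta_\phi$ is an isomorphism between the two quasi-classical limits.

\end{document}
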